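\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ospt}{ospt}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbb{E}_{\mathcal B}}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Log-concavity of the Rank on Strongly Unimodal Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm\noindent{\bf Abstract.}
Let $u(m,n)$ count the strongly unimodal sequences of weight $n$ and rank $m$. Zang proved that $\{u(m,n)\}_m$ is unimodal. We prove that it is strictly log-concave on its support for every $n\ge7$, as conjectured by Bringmann, Jennings-Shaffer, Mahlburg and Rhoades. Our argument covers all $n>500$, and they checked the smaller weights by computer. We also show that the minimum over $m$ of $\log\frac{u(m,n)^2}{u(m-1,n)u(m+1,n)}$ is asymptotic to $\pi/\sqrt{6n}$. Finally, we settle a conjecture of Zang, which gives the sharp bound $\ospt(n)\ge p(n)/4+N(0,n)/2$ for $n\ge8$.

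\section{Introduction}

A sequence $(a_1,\ldots,a_\ell)$ of positive integers with sum $n$ is called strongly unimodal of weight $n$ if
\[
a_1<\cdots<a_k>\cdots>a_\ell
\]
for some $k$. Its rank is $\ell-2k+1$. These sequences were introduced by Andrews \cite{Andrews-2013} and enumerated asymptotically by Rhoades \cite{Rhoades}. Bryson, Ono, Pitman and Rhoades \cite{BOPR} linked their rank to mock and quantum modular forms.

Write $u(m,n)$ for the number of such sequences of weight $n$ and rank $m$. Reversing a sequence shows that $u(-m,n)=u(m,n)$. Moreover, $u(m,n)>0$ if and only if $n\ge\binom{|m|+2}{2}$. Bringmann, Jennings-Shaffer, Mahlburg and Rhoades proposed the following conjecture, and checked it by MAPLE for $n\le500$.

\begin{conj}[{\cite[Conjecture 1.4]{BJMR}}]\label{conj-main}
For $n\ge\max\{7,\binom{|m|+2}{2}\}$,
\begin{equation}\label{eq-lc}
u(m,n)^2>u(m-1,n)u(m+1,n).
\end{equation}
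\end{conj}

The range printed in \cite{BJMR} is $n\ge\max\{7,\binom{|m|+1}{2}+1\}$. It includes some pairs, such as $(m,n)=(3,7)$, for which both sides of \eqref{eq-lc} vanish. We have left out exactly these pairs, in agreement with Remark 1 after the conjecture in \cite{BJMR}. The same authors obtained asymptotic formulas which give \eqref{eq-lc} when $m$ is fixed and $n$ is large in terms of $m$.

\begin{thm}[{\cite[Theorem 1.5]{BJMR}}]\label{thm-BJMR}
For fixed $m\ge0$ and $n\to\infty$,
\[
u(m,n)\sim\frac{e^{\pi\sqrt{2n/3}}}{16\sqrt3\,n},\qquad
u(m,n)-u(m+1,n)\sim\frac{\pi(2m+1)e^{\pi\sqrt{2n/3}}}{96\sqrt2\,n^{3/2}}.
\]
\end{thm}

Using injections on Durfee rectangle symbols, Zang established the unimodality that the conjecture predicts.

\begin{thm}[{\cite[Theorem 1.3]{Zang}}]\label{thm-Zang}
For $m\ge0$ we have $u(m,n)\ge u(m+1,n)$, and the inequality is strict if $n\ge\max\{6,\binom{m+2}{2}\}$.
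\end{thm}

Related inequalities for sequences with odd parts were found by Qu and Zang \cite{QZ}. Zhou \cite{Zhou} studied eventual log-concavity for the $k$-ranks of partitions, and suggested that his method should also apply to $u(m,n)$. Recently Mao, Shi and Zhu \cite{MSZ} (see also \cite{MS}) proved the log-concavity conjectures for the rank and crank of ordinary partitions.

Our main result is the following.

\begin{thm}\label{thm-main}
Conjecture \ref{conj-main} is true.
\end{thm}

Together with the values for $n\le6$ in \cite[Table 1]{BJMR}, this shows that $\{u(m,n)\}_m$ is log-concave for every $n$. On its support, the two sides of \eqref{eq-lc} are equal only for $(m,n)=(0,3),(0,5),(\pm1,6)$. By symmetry, Theorem \ref{thm-Zang} follows.

We deduce Theorem \ref{thm-main} from a quantitative statement. For $u(m,n)>0$, put
\[
L(m,n)=\log\frac{u(m,n)^2}{u(m-1,n)u(m+1,n)},
\]
with $L(m,n)=+\infty$ when the denominator is zero.

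\begin{thm}\label{thm-quant}
If $n>500$ and $u(m,n)>0$, then
\begin{equation}\label{eq-quant}
L(m,n)>\frac1{50\sqrt n}.
\end{equation}
Moreover, as $n\to\infty$,
\begin{equation}\label{eq-min}
\min_{m:\ u(m,n)>0}L(m,n)\sim\frac{\pi}{\sqrt{6n}}.
\end{equation}
\end{thm}

We now turn to the function $\ospt(n)$ of Andrews, Chan and Kim \cite{ACK}, the difference between the first positive moments of the crank and the rank of partitions of $n$. It equals $u(0,n)$ by \cite[Corollary 1.2]{BJMR}. Let $p(n)$ be the number of partitions of $n$, and let $N(0,n)$ be the number of those with Dyson rank zero. Bringmann and Mahlburg \cite{BM} proved that $\ospt(n)\sim p(n)/4$, and Chan and Mao \cite{CM} gave upper and lower bounds. Zang \cite{Zang} showed that $\ospt(n)>p(n)/4+3N(0,n)/8$ for $n\ge6$, and that
\begin{equation}\label{eq-Zang-asy}
\ospt(n)-\frac{p(n)}4\sim\frac{N(0,n)}2.
\end{equation}
He also posed the next conjecture, and verified it for $8\le n\le10^4$.

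\begin{conj}[{\cite[Conjecture 5.1]{Zang}}]\label{conj-Zang}
For $n\ge8$, we have $u(0,n)-u(1,n)\ge N(0,n)/2$.
\end{conj}

Our method proves this as well, and gives the next term in \eqref{eq-Zang-asy}.

\begin{thm}\label{thm-ospt}
Conjecture \ref{conj-Zang} is true. Equivalently, for $n\ge8$,
\[
\ospt(n)\ge\frac{p(n)}4+\frac{N(0,n)}2.
\]
Moreover, as $n\to\infty$,
\[
\ospt(n)=\frac{p(n)}4+\frac{N(0,n)}2+\frac{\pi^2p(n)}{128\,n}\left(1+O(n^{-1/2})\right).
\]
\end{thm}

We rely on two computations from the literature, which we have not repeated: the range $n\le500$ of Conjecture \ref{conj-main} in \cite{BJMR}, and the range $n\le10^4$ of Conjecture \ref{conj-Zang} in \cite{Zang}. The other numerical inequalities below can be checked with a calculator.

The work closest in method is \cite{MSZ}. There too, $p(n)$ is replaced by the first term of Rademacher's series, viewed as an entire function, and an alternating sum is turned by the residue theorem into an integral that can be differentiated in $m$. For $u(m,n)$ the sum is a double one, which we treat by a truncated two-dimensional form of the classical Abel--Plana formula.

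The rest of the paper is arranged as follows. Section \ref{sec-2} expresses $u(m,n)$ as a double sum and collects estimates for $p(n)$. Section \ref{sec-3} bounds $L(m,n)$ for large $m$. Section \ref{sec-4} does the same for small $m$, and completes the proofs of Theorems \ref{thm-main} and \ref{thm-quant}. Theorem \ref{thm-ospt} is proved in Section \ref{sec-5}, and two questions are raised in Section \ref{sec-6}.

\section{A double sum for $u(m,n)$}\label{sec-2}

In this section we first write $u(m,n)$ in terms of $p(n)$. We then study a smooth approximation to $p(n)$, and finally compare $u(m,n)$ with the first two terms of the sum. Throughout, $p(k)=0$ for $k<0$, and
\[
T_k=\frac{k(k+1)}2,\qquad \nu=n-\frac1{24},\qquad C=\pi\sqrt{\frac23}.
\]

\begin{lem}\label{lem-sum}
For $m\ge0$, we have $u(m,n)\le p(n-T_{m+1})$ and
\begin{equation}\label{eq-sum}
u(m,n)=\sum_{j,k\ge0}(-1)^{j+k}\,p(n-T_{m+1+k+2j}+T_j).
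\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{BJMR},
\[
\sum_{n\ge1}u(m,n)q^n=\frac1{(q;q)_\infty}\sum_{l\ge1}(-1)^{l-1}q^{T_{m+l}}\,\frac{1-q^{l(l+m)}}{1-q^{l+m}},
\]
where $(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$. Expand the last fraction as $\sum_{j=0}^{l-1}q^{j(l+m)}$ and put $l=j+k+1$. Since $T_{m+l}+j(m+l)=T_{m+l+j}-T_j$, we get \eqref{eq-sum}.

Cutting a sequence just before its peak shows that $u(m,n)$ is at most the coefficient of $z^{m+1}q^n$ in $(-zq;q)_\infty(-1/z;q)_\infty$. By Jacobi's triple product identity, this coefficient is $p(n-T_{m+1})$.
\end{proof}

We approximate $p(k)$ by $f(k-\frac1{24})$, where $f$ is the entire function
\begin{equation}\label{eq-f}
f(w)=\frac1{\pi\sqrt2}\,\frac{d}{dw}\frac{\sinh C\sqrt w}{\sqrt w}
=\frac{C^2}{4\sqrt3}\int_0^1(1-s^2)\cosh(Cs\sqrt w)\,ds.
\end{equation}
The integral shows that $f$ and $f'$ are positive and increasing on $[0,\infty)$, that $f(0)<1$, and that
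\begin{equation}\label{eq-modulus}
|f(w)|\le f\big((\re\sqrt w)^2\big)\qquad(w\in\mathbb C).
\end{equation}
The functions $f$ and $f'$ are constant multiples of $I_\alpha(C\sqrt w)/(C\sqrt w)^\alpha$ for $\alpha=\frac32$ and $\alpha=\frac52$ respectively. By the product formula for Bessel functions \cite[\S\S15.25, 15.41]{Watson}, each is a positive constant times a product $\prod_\gamma(1+w/\gamma)$ with all $\gamma>0$. In particular, $f$ and $f'$ are log-concave on $[0,\infty)$. With $-\gamma$ running over the zeros of $f$, we set
\begin{equation}\label{eq-tsigma}
t(w)=\frac{f'(w)}{f(w)}=\sum_\gamma\frac1{w+\gamma},\qquad
\sigma(w)=-t'(w)=\sum_\gamma\frac1{(w+\gamma)^2}.
\end{equation}
We also put
\[
\tau(w)=\frac{C}{2\sqrt w}-\frac7{4w},\qquad \varepsilon(w)=6e^{-C\sqrt w/2}.
\]
The function $\tau(w)$ is decreasing for $w\ge8$.

\begin{lem}\label{lem-f}
The following statements hold for $w>0$ and for integers $k$.
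\begin{itemize}
\item[(1)] The function $\sqrt w\,t(w)$ is nondecreasing, $\sigma(w)\le t(w)/(2w)$, and $wt(w)^2+2t(w)\le C^2/4$.
\item[(2)] We have $t(w)\ge\tau(w)+1/(2w)$ and $f''(w)/f'(w)\ge\tau(w)$.
\item[(3)] For $0<\theta<1$, we have $f(\theta w)\le\theta^{-5/4}e^{-C(1-\sqrt\theta)\sqrt w}f(w)$.
\item[(4)] If $k\ge1$ and $w=k-\frac1{24}$, then $|p(k)-f(w)|\le f(w/4)\le\varepsilon(k)f(w)$. If $k\le0$, then $|p(k)-f(k-\frac1{24})|\le1$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq-f} and H\"older's inequality, $\log f(w)$ is convex in $\sqrt w$. This gives the first two assertions of (1). Bessel's equation reads $wf''+\frac52f'=\frac14C^2f$, that is,
\[
wt^2+\tfrac52t-w\sigma=\tfrac14C^2.
\]
The last assertion of (1) follows. Since $\sigma>0$, we also get $w(t+\frac5{4w})^2\ge C^2/4$, which is the first part of (2). The second part follows in the same way from $wf'''+\frac72f''=\frac14C^2f'$. Integrating the lower bound for $t$ gives (3).

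Rademacher's formula \cite[Theorem 5.1]{Andrews-1976} can be written as
\[
p(k)=\sum_{j\ge1}\mathcal A_j(k)\,j^{-5/2}f(w/j^2)\qquad(k\ge1),
\]
where $\mathcal A_1(k)=1$ and $\mathcal A_j(k)$ is a sum of $\varphi(j)$ roots of unity. Now $\sum_{j\ge2}\varphi(j)j^{-5/2}=\zeta(\frac32)/\zeta(\frac52)-1<1$. Together with (3), this proves (4) for $k\ge1$. For $k\le0$, use \eqref{eq-modulus} and $0<f(-\frac1{24})<1$.
\end{proof}

Nicolas \cite{Nicolas} and DeSalvo and Pak \cite{DP} proved that $p(k)^2>p(k-1)p(k+1)$ for $k\ge26$. We use this in the following form.

\begin{lem}\label{lem-ratio}
Let $K\ge32$ and $\theta=\log(p(K)/p(K-1))$. Then $\tau(K)\le\theta<0.2$, and $p(K+i)\le e^{i\theta}p(K)$ for $i\ge0$. Moreover,
\begin{equation}\label{eq-ratio}
p(k-i)\le e^{-i\theta}p(k)\qquad(k\le K,\ i\ge2).
\end{equation}
\end{lem}

\begin{proof}
The ratios $p(k)/p(k-1)$ decrease for $k\ge26$, so $e^\theta\le p(32)/p(31)=8349/6842<e^{0.2}$. For $2\le k\le25$ these ratios exceed $1.24$, and $p(2)/p(0)=2>e^{2\theta}$. This gives both bounds on $p$. By Lemma \ref{lem-f},
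\[
\theta\ge t(K)-3\varepsilon(K-1)\ge\tau(K)+\frac1{2K}-3\varepsilon(K-1)\ge\tau(K).\qedhere
\]
\end{proof}

Let $d(k)=p(k)-p(k-1)$, and for fixed $n$ let
\[
A_m=p(n-T_{m+1})-p(n-T_{m+2}).
\]

\begin{lem}\label{lem-env}
Let $m\ge0$ and $K=n-T_{m+1}$. Suppose that \eqref{eq-ratio} holds for some $\theta$ with $e^{-(m+2)\theta}\le\frac12$. Then
\[
A_m-d(K-2m-4)\le u(m,n)\le A_m+p(K-4m-11).
\]
\end{lem}

\begin{proof}
Put $\rho=e^{-(m+2)\theta}$ and $k_j=n-T_{m+1+2j}+T_j$, so that $k_0=K$ and $k_j-k_{j+1}=2m+4+3j$. By \eqref{eq-sum}, $u(m,n)=\sum_j(-1)^jc_j$, where
\[
c_j=\sum_{k\ge0}(-1)^kp(n-T_{m+1+k+2j}+T_j).
\]
This is an alternating sum of nonincreasing terms, so $(1-\rho)p(k_j)\le c_j\le p(k_j)$. Hence $0\le c_{j+1}\le\rho^2p(k_j)\le c_j$. It follows that
\[
c_0-c_1\le u(m,n)\le c_0-c_1+p(K-4m-11).
\]
Next,
\[
c_0-c_1=A_m-\sum_{l\ge m+3}(-1)^{l-m-3}d(n+1-T_l).
\]
Since $d(k)$ counts the partitions of $k$ with no part $1$, we have $d(k)\ge d(k-i)\ge0$ for $i\ge2$. So the last sum lies between $0$ and its first term, which is $d(K-2m-4)$.
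\end{proof}

\section{The log-concavity of $u(m,n)$ for large $m$}\label{sec-3}

In this section and the next, $n>500$, $m\ge0$, and
\[
K=n-T_{m+1},\qquad W=n-T_m=K+m+1,\qquad \tau=\tau(W),\qquad \rho=e^{-(m+2)\tau}.
\]
We may assume that $K\ge m+2$, since otherwise $u(m+1,n)=0$. Then $500<n\le K+T_{K-1}=T_K$, so $K\ge32$. At least one of the following holds:
\begin{itemize}
\item[(I)] $K\le\max\{100,3(m+2)\}$;
\item[(II)] $K>\max\{100,3(m+2)\}$, and either $W\le380$ or $5\rho^4\le\tau$;
\item[(III)] $W\ge381$ and $5\rho^4>\tau$.
\end{itemize}
Here we treat (I), where the first term of \eqref{eq-sum} dominates, and (II), where the first two terms do.

\begin{prop}\label{prop-I}
In case {\rm(I)}, we have $L(m,n)\ge\tau(K)/20$.
\end{prop}

\begin{proof}
Let $\theta$ be as in Lemma \ref{lem-ratio}, and put $y=e^{-(m+2)\theta}$. We first show that $y\le0.4\theta$. If $K\le100$, then $T_{m+1}>400$, so $m+2\ge29$. Since $\theta\ge\tau(100)>0.11$, we get $y\le e^{-3.19}<0.044$. If $K>100$, then $m+2\ge K/3$ and $\theta\ge1.1/\sqrt K$, so $y\le e^{-1.1\sqrt K/3}\le0.44/\sqrt K$. The claim holds in both cases.

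By Lemmas \ref{lem-sum} and \ref{lem-ratio},
\[
u(m-1,n)u(m+1,n)\le p(K+m+1)p(K-m-2)\le e^{-\theta}p(K)^2.
\]
By Lemma \ref{lem-env}, $u(m,n)\ge(1-y-y^2)p(K)\ge(1-0.432\theta)p(K)$. As $\theta<0.2$, we conclude that $L(m,n)\ge\theta+2\log(1-0.432\theta)\ge\theta/20$.
\end{proof}

\begin{prop}\label{prop-II}
In case {\rm(II)}, we have $m\ge16$, $5\rho^4\le\tau$ and $L(m,n)\ge\tau/50$.
\end{prop}

\begin{proof}
Since $W>100$, we have $\tau<0.111$. We claim that $m\ge16$ and
\begin{equation}\label{eq-rho}
\rho\le\tfrac13,\qquad 5\rho^4\le\tau,\qquad \rho e^\tau\le0.355,\qquad \rho^4e^\tau\le0.213\tau.
\end{equation}
If $W\le380$, then $T_m\ge121$, so $m\ge16$. Also $\tau\ge\tau(380)>0.06118$, and \eqref{eq-rho} follows from $\rho\le e^{-18\tau}$. If $W\ge381$, then $\tau<0.0612$, and the claim follows from $5\rho^4\le\tau$.

We first study the smooth analogue of $A_l$ for $l=m-1,m,m+1$, namely
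\[
\widetilde A_l=f(\nu-T_{l+1})-f(\nu-T_{l+2})=\int_{l+3/2}^{l+5/2}H(s)\,ds,\qquad
H(s)=sf'\Big(\nu+\frac18-\frac{s^2}2\Big).
\]
The argument of $f'$ stays in $(0,W)$. Put $t_1=f''/f'$, which is decreasing. By Lemma \ref{lem-f}(2),
\[
(\log H)''=-s^{-2}-t_1+s^2t_1'\le-\tau.
\]
Hence, for $a,b\in[m+\frac32,m+\frac52]$,
\[
H(a-1)H(b+1)\le e^{-\tau(1+b-a)}H(a)H(b).
\]
Integrating over $a$ and $b$, and using the symmetry of $H(a)H(b)$, we obtain
\begin{equation}\label{eq-A}
\widetilde A_{m-1}\widetilde A_{m+1}\le e^{-\tau}\cosh(\tau)\,\widetilde A_m^2
\le e^{-\tau+\tau^2/2}\widetilde A_m^2\le e^{-0.944\tau}\widetilde A_m^2.
\end{equation}

We next compare $A_l$ with $\widetilde A_l$. Since $t(w)\ge\tau$ on $(0,W]$, \eqref{eq-rho} gives $\widetilde A_l\ge0.64f(\nu-T_{l+1})$. So by Lemma \ref{lem-f}(4),
\[
|A_l-\widetilde A_l|\le3.2\,\varepsilon(n-T_{l+1})\widetilde A_l.
\]
We have $K-m-2>2K/3$ and $\tau\ge\tau(4K/3)$. The quotients $\varepsilon(K)/\tau(4K/3)$ and $\varepsilon(2K/3)/\tau(4K/3)$ decrease for $K\ge100$. Evaluating them at $K=100$ gives
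\[
\varepsilon(W)\le\varepsilon(K)\le0.0002\tau,\qquad \varepsilon(K-m-2)\le0.0018\tau.
\]

By Lemma \ref{lem-ratio} applied to $W$, the inequality \eqref{eq-ratio} holds with $\theta=\tau$ for all $k\le W$. Thus Lemma \ref{lem-env} applies to $m-1$, $m$ and $m+1$. Its upper bound yields
\[
\frac{u(m-1,n)}{A_{m-1}}\le1+\frac{\rho^4e^\tau}{1-\rho e^\tau}\le1+0.331\tau,\qquad
\frac{u(m+1,n)}{A_{m+1}}\le1+\frac{\rho^4e^{-7\tau}}{1-\rho}\le1+0.24\tau.
\]
In the last step we used $e^{7\tau}(1-\rho)\ge(1+35\rho^4)(1-\rho)\ge\frac56$ for $0\le\rho\le\frac13$. Therefore
\begin{equation}\label{eq-up}
u(m-1,n)\le e^{0.332\tau}\widetilde A_{m-1},\qquad u(m+1,n)\le e^{0.246\tau}\widetilde A_{m+1}.
\end{equation}

For the lower bound, put $w=K-2m-4-\frac1{24}$. Since $t_1\ge\tau$ on $(0,W]$,
\[
\widetilde A_m=\int_{m+2}^{2m+4}f'(w+s)\,ds\ge\frac{\rho^{-2}-\rho^{-1}}{\tau}f'(w)\ge\frac6\tau\big(f(w)-f(w-1)\big).
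\]
By Lemma \ref{lem-f}(4), it follows that $d(K-2m-4)\le(\tau/6+3.2\varepsilon(K))\widetilde A_m$. So Lemma \ref{lem-env} gives $u(m,n)\ge(1-0.168\tau)\widetilde A_m$, and hence
\begin{equation}\label{eq-low}
u(m,n)^2\ge e^{-0.343\tau}\widetilde A_m^2.
\end{equation}
Combining \eqref{eq-A}, \eqref{eq-up} and \eqref{eq-low}, we find that
\[
L(m,n)\ge(0.944-0.332-0.246-0.343)\tau>\tau/50.\qedhere
\]
\end{proof}

\section{The log-concavity of $u(m,n)$ for small $m$}\label{sec-4}

We now assume (III). Then $\tau\le\tau(381)<0.0612$, so we may write
\[
\tau=0.0612\,\lambda^4,\qquad \lambda=e^{-h},\qquad h\ge0.
\]
The goal of this section is the following estimate.

\begin{prop}\label{prop-III}
In case {\rm(III)}, we have $L(m,n)\ge(1-0.91\sqrt\lambda)\,\tau(n)$.
\end{prop}

To prove it, we introduce a smooth function $g(\mu)$ on $[m-1,m+1]$. After bounding the relevant parameters in Lemma \ref{lem-par}, we show in Lemma \ref{lem-contour} that $g(\mu)$ is close to $u(\mu,n)$ at integers. We then show in Lemma \ref{lem-concave} that $g$ is log-concave, with room to spare.

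For real $\mu\in[m-1,m+1]$, put
\[
V=\nu-\frac{\mu^2}2,\quad t=t(V),\quad \sigma=\sigma(V),\quad v=\frac{\mu^2}{2V},\quad x=\mu t,\quad \kappa=t+\mu^2\sigma.
\]

\begin{lem}\label{lem-par}
We have
\begin{gather*}
370\lambda^{-8}\le V\le480\lambda^{-8},\qquad 0.96\tau\le t\le1.05\tau,\qquad v\le0.39(1+1.2h)^2,\\
\kappa\le0.0894\lambda^3,\qquad |\mu|/V\le0.046\lambda^{5/2},\qquad \sech(x/2)\sech x\ge0.523\lambda^2.
\end{gather*}
\end{lem}

\begin{proof}
The condition $5\rho^4>\tau$ gives $(m+2)\tau\le1.101+h$. Using $e^{-4h}\ge1-4h$, we get
\begin{equation}\label{eq-mu}
|\mu|\tau\le(m+1)\tau\le1.04(1+1.2h),\qquad (m+2)\tau^2\le0.0674.
\end{equation}
By the definition of $\tau$ and $W\ge381$,
\[
W\tau^2=\frac{C^2}4-\frac{7\tau}2-\frac{49}{16W},\qquad 1.4229\le W\tau^2\le\frac{C^2}4.
\]
Also $W-\frac12(m+2)\le V\le W+\frac32m$. Therefore
\begin{equation}\label{eq-V}
V\le1.072W,\qquad V\tau^2\ge1.389,\qquad V\tau^2\ge\frac{C^2}4-3.5\tau-0.042.
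\end{equation}
The bounds for $V$, $v$ and $|\mu|/V$ follow from \eqref{eq-mu} and \eqref{eq-V}.

By Lemma \ref{lem-f}(1) and (2), $t\ge t(1.072W)\ge t(W)/\sqrt{1.072}\ge0.96\tau$. By \eqref{eq-V},
\[
V(1.05\tau)^2+2(1.05\tau)\ge\frac{C^2}4-1.4\tau-0.042+0.1025\cdot1.389>\frac{C^2}4,
\]
so Lemma \ref{lem-f}(1) gives $t\le1.05\tau$. Next, $\kappa\le t(1+v)$ and $1+v\le1.39e^h$, which gives the bound for $\kappa$.

Finally, $|x|\le1.092+1.32h$. The function $\sech(x/2)\sech x$ is even and decreasing for $x\ge0$. It exceeds $0.523$ at $x=1.092$, and its logarithmic derivative is at least $-\frac32$. The last bound follows.
\end{proof}

Let $y_1,y_2$ be independent random variables with density $\sech(\pi y)$. We recall that $\E e^{sy_1}=\sec(s/2)$ for $|\re s|<\pi$. In particular, $\E y_1^2=\frac14$, $\E y_1^4=\frac5{16}$ and $\E y_1^6=\frac{61}{64}$. Put
\[
\xi=y_1+2y_2,\qquad Z=\frac{\xi^2-y_2^2}2,\qquad Y=\frac5\lambda.
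\]
Let $\mathcal B$ be the event that $|y_1|,|y_2|\le Y$, and write $\EB X=\E(X\mathbf 1_{\mathcal B})$. Then
\begin{equation}\label{eq-tail}
e^{-\pi Y}\le1.51\cdot10^{-7}\lambda^{15},\qquad
\mathbb P(\mathcal B^c)\le\frac8\pi e^{-\pi Y}\le4\cdot10^{-7}\lambda^{15}.
\end{equation}
We define
\begin{equation}\label{eq-g}
g(\mu)=\frac14\,\EB f\Big(\nu-\frac{(\mu+\ii\xi)^2}2-\frac{y_2^2}2\Big)=\frac14\,\EB f(V+Z-\ii\mu\xi).
\end{equation}
Replacing $(y_1,y_2)$ by $(-y_1,-y_2)$ shows that $g$ is real and even.

\begin{lem}\label{lem-contour}
For $\mu\in\{m-1,m,m+1\}$, we have $4\,|u(\mu,n)-g(\mu)|\le10^{-3}\lambda^{13}f(V)$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\mu\ge0$. Let
\[
Q(a,b)=\tfrac12\big((\mu+a+2b)^2-b^2\big),\qquad J=\lceil3\sqrt V\rceil.
\]
The general term of \eqref{eq-sum} for $u(\mu,n)$ is $(-1)^{j+k}p(n-Q(k+\frac12,j+\frac12))$, and it vanishes unless $j,k<J$. Put
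\[
S=\sum_{0\le j,k<J}(-1)^{j+k}f\big(\nu-Q(k+\tfrac12,j+\tfrac12)\big).
\]
By Lemma \ref{lem-f}(3) and (4), together with $J^2\le10V$ and $V\ge370\lambda^{-8}$,
\begin{equation}\label{eq-S}
4|u(\mu,n)-S|\le4J^2f(V/4)\le227\,Ve^{-C\sqrt V/2}f(V)\le2\cdot10^{-6}\lambda^{13}f(V).
\end{equation}

Let $\Gamma$ be the positively oriented rectangle with vertices $\pm\ii Y$ and $J\pm\ii Y$. By the residue theorem,
\[
4S=-\oint_\Gamma\oint_\Gamma\frac{f(\nu-Q(a,b))}{\cos\pi a\,\cos\pi b}\,da\,db.
\]
The part in which both $a$ and $b$ lie on the left side of $\Gamma$ equals $4g(\mu)$. It remains to bound the other parts.

Write $a=a_1+\ii y_1$, $b=b_1+\ii y_2$ and $w=\nu-Q(a,b)$, and put
\[
\eta=|y_1|+2|y_2|\le\frac{15}\lambda,\qquad
P=Q(a_1,b_1)-\frac{\mu^2}2\ge\frac{a_1^2+3b_1^2}2,\qquad s_1=\mu+a_1+2b_1.
\]
Then $s_1^2=\mu^2+2P+b_1^2\le\mu^2+\frac83P$, and
\[
\re w\le V-P+\tfrac12(\eta^2-y_2^2),\qquad |\im w|=|s_1y_1+(2s_1-b_1)y_2|\le s_1\eta.
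\]
Let $\Lambda=(\re\sqrt w)^2$, and suppose that $\Lambda>0.6V$. We have $\Lambda=\re w+(\im w)^2/(4\Lambda)$ and $10\eta^2/(9V)\le0.68$. Hence
\begin{align}
\Lambda-V&\le-0.32P+\tfrac12\big((1+\tfrac53v)\eta^2-y_2^2\big)\nonumber\\
&\le-0.32P+\tfrac12\lambda^{-2}(1.65\eta^2-y_2^2).\label{eq-Lambda}
\end{align}
For the second line we used $\frac53v\le0.65+1.56h+0.936h^2$ and $1.4\eta^2\le1.65\eta^2-y_2^2$.

If $a$ or $b$ lies on the right side of $\Gamma$, then $P\ge4.5V$, and \eqref{eq-Lambda} contradicts $\Lambda>0.6V$. So $\Lambda\le0.6V$ there. In general, $f(\Lambda)\le f(V)e^{t(\Lambda-V)}$ by log-concavity. Thus \eqref{eq-modulus}, \eqref{eq-Lambda} and Lemma \ref{lem-par} give
\begin{equation}\label{eq-fw}
|f(w)|\le f(0.6V)+f(V)\exp\big(\Psi-0.0094\lambda^4(a_1^2+3b_1^2)\big),
\end{equation}
where
\[
\Psi=\lambda^2(0.054y_1^2+0.213|y_1y_2|+0.18y_2^2).
\]
The second term of \eqref{eq-fw} may be omitted when $a$ or $b$ is on the right side.

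We have $|\cos\pi a|=\cosh\pi y_1$ on the vertical sides of $\Gamma$, and $|\cos\pi a|\ge\sinh\pi Y$ on the horizontal sides. So $\oint_\Gamma|da|/|\cos\pi a|\le2.01$. By Lemma \ref{lem-f}(3), the first term of \eqref{eq-fw} therefore contributes at most
\[
2.01^2\cdot1.9\,e^{-0.578\sqrt V}f(V)\le1.2\cdot10^{-4}\lambda^{13}f(V).
\]
For the second term, \eqref{eq-tail} shows that the integrals over the two horizontal sides satisfy
\[
\int\frac{e^{-0.0094\lambda^4a_1^2}}{|\cos\pi a|}|da|\le5.6\cdot10^{-6}\lambda^{13},\qquad
\int\frac{e^{-0.0282\lambda^4b_1^2}}{|\cos\pi b|}|db|\le3.2\cdot10^{-6}\lambda^{13}.
\]
We have $\Psi\le4.5+1.335|y_1|$ if $|y_2|=Y$, and $\Psi\le1.35+1.965|y_2|$ if $|y_1|=Y$. Moreover, $\Psi\le11.2$ in all cases. Since $\int_{\mathbb R}e^{c|y|}\sech(\pi y)\,dy\le4/(\pi-c)$ for $c<\pi$, the second term contributes at most $\lambda^{13}f(V)$ times
\[
3.2\cdot10^{-6}\,\frac{4e^{4.5}}{\pi-1.335}+5.6\cdot10^{-6}\,\frac{4e^{1.35}}{\pi-1.965}+1.8\cdot10^{-11}e^{11.2}<7.2\cdot10^{-4}.
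\]
Adding these two contributions to \eqref{eq-S} proves the lemma.
\end{proof}

To estimate the derivatives of $g$ we need some moments. Let $r=\max\{|\xi|,|y_1|/\sqrt3\}$. Since $Z=\frac32(y_2+\frac23y_1)^2-\frac16y_1^2$, we have $-\frac16y_1^2\le Z\le\frac12\xi^2$, so $|Z|\le r^2/2$. On $\mathcal B$ we have $r\le15/\lambda$. The density of $\xi$ is even, and at $s\ge0$ it equals
\[
\tfrac12\,\E\sech\big(\tfrac\pi2(s-y_1)\big)\le e^{-\pi s/2}\,\E e^{\pi y_1/2}=\sqrt2\,e^{-\pi s/2}.
\]
Using $\E r^k\le\E|\xi|^k+3^{-k/2}\E|y_1|^k$ for $k\ge2$, and Cauchy's inequality for $k=1$, we obtain
\begin{equation}\label{eq-mom}
\E r\le1.155,\qquad \E r^2\le\tfrac43,\qquad \E r^k\le1.84\,k!\,(2/\pi)^k\quad(k\ge3).
\end{equation}
For $0\le\omega\le10.8$, we have
\[
e^\omega\le\Pi(\omega):=\sum_{k=0}^5\frac{\omega^k}{k!}+e^{10.8}\Big(\frac\omega{10.8}\Big)^6.
\]
Put $M_k=\E\big(r^k\,\Pi(0.048r^2)\big)$. This is a sum of seven moments of $r$, and inserting \eqref{eq-mom} gives
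\begin{equation}\label{eq-M}
M_0\le1.077,\qquad M_1\le1.35,\qquad M_2\le1.96,\qquad M_3\le5.9.
\end{equation}

\begin{lem}\label{lem-concave}
For $\mu\in[m-1,m+1]$, we have
\[
4g(\mu)\ge0.445\lambda^2f(V),\qquad -(\log g)''(\mu)\ge(1-0.75\sqrt\lambda)\,\kappa.
\]
\end{lem}

\begin{proof}
We work on $\mathcal B$. Put $D=Z-\ii\mu\xi$ and $w=V+D$. Then
\[
|D|\le|\mu|r+\tfrac12r^2,\qquad |D|^2\le\mu^2r^2+\tfrac14r^4,\qquad \re D\ge-\tfrac16Y^2\ge-0.0113V.
\]
Let $\chi=1.012$. Then $|V+\gamma+cD|\ge(V+\gamma)/\chi$ for $\gamma>0$ and $0\le c\le1$. Comparing the series \eqref{eq-tsigma} term by term, we find that
\begin{equation}\label{eq-term}
\begin{aligned}
|t(w)|&\le\chi t,&\qquad |t(V+cD)-t|&\le c\chi\sigma|D|,\\
|\sigma(w)|&\le\chi^2\sigma,&\qquad |\sigma(w)-\sigma|&\le2\chi^2\sigma|D|/V.
\end{aligned}
\end{equation}
We have $f(w)=f(V)e^{-\ii x\xi+\Omega}$, where $\Omega=tZ+D\int_0^1(t(V+cD)-t)\,dc$. Since $\sigma r^2/4\le tr^2/(8V)\le0.0049\lambda^3$, Lemma \ref{lem-par} gives
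\[
|\Omega|\le\frac\chi2\Big(\kappa+\frac{\sigma r^2}4\Big)r^2\le0.048\lambda^3r^2\le10.8.
\]
It follows that $|e^\Omega|\le\Pi(0.048r^2)$ and $|e^\Omega-1|\le\lambda^3(\Pi(0.048r^2)-1)$. Since $\E e^{-\ii x\xi}=\sech(x/2)\sech x$, we deduce from \eqref{eq-tail} and \eqref{eq-M} that
\[
\Phi:=\frac{4g(\mu)}{f(V)}=\EB e^{-\ii x\xi+\Omega}\ge0.523\lambda^2-\mathbb P(\mathcal B^c)-0.077\lambda^3\ge0.445\lambda^2.
\]
This is the first assertion.

For the second, put $s=\mu+\ii\xi$, so that $\partial w/\partial\mu=-s$. Differentiating \eqref{eq-g} twice, we obtain
\[
g''+2xg'+x^2g=-\tfrac14\EB\big(f(w)B\big),\qquad B=t(w)+s^2\sigma(w)-(x-st(w))^2.
\]
Since $-(g'/g)^2\le2xg'/g+x^2$, this implies that
\begin{equation}\label{eq-logg}
-(\log g)''\ge\frac{\EB(e^{-\ii x\xi+\Omega}B)}\Phi\ge\kappa-\frac{\EB\big(|e^\Omega|\,|B-\kappa|\big)}\Phi.
\end{equation}
Now
\[
B-\kappa=(t(w)-t)+(s^2-\mu^2)\sigma(w)+\mu^2(\sigma(w)-\sigma)-\big(\mu(t-t(w))-\ii\xi t(w)\big)^2.
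\]
By \eqref{eq-term}, the first three terms together have modulus at most $\chi^2\sigma(3+4v)(|\mu|r+\frac12r^2)$. The last has modulus at most $\chi^2(\kappa r+\frac12\sigma|\mu|r^2)^2$. Lemma \ref{lem-f}(1) gives $\kappa/\sigma\ge2V(1+v)$. Hence
\[
\frac{|B-\kappa|}\kappa\le\chi^2\Big(\frac{2|\mu|r+r^2}V+\kappa r^2\Big(1+\frac{|\mu|r}{4V}\Big)^2\Big).
\]
By Lemma \ref{lem-par}, $|\mu|r/(4V)\le0.0115\lambda r\le0.1725$, so the last square is at most $1+0.025r$. Using Lemma \ref{lem-par} once more, we arrive at
\[
|B-\kappa|\le\kappa\lambda^{5/2}(0.095r+0.095r^2+0.0024r^3).
\]
By \eqref{eq-M}, the last expectation in \eqref{eq-logg} is at most $0.33\kappa\lambda^{5/2}$. Since $0.33/0.445<0.75$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-III}]
Let $\kappa_0$ be the minimum of $\kappa$ on $[m-1,m+1]$. By Lemma \ref{lem-concave},
\[
\log\frac{g(m)^2}{g(m-1)g(m+1)}=-\int_{-1}^1(1-|c|)(\log g)''(m+c)\,dc\ge(1-0.75\sqrt\lambda)\kappa_0.
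\]
By Lemmas \ref{lem-contour} and \ref{lem-concave}, $|u(\mu,n)/g(\mu)-1|\le0.00225\lambda^{11}$ for $\mu=m-1,m,m+1$. Therefore
\[
L(m,n)\ge(1-0.75\sqrt\lambda)\kappa_0-0.0091\lambda^{11}.
\]
Since $\kappa_0\ge0.96\tau$, we have $0.0091\lambda^{11}\le0.16\sqrt\lambda\,\kappa_0$. Finally, $\kappa\ge t(V)\ge t(n)\ge\tau(n)$, and the proposition follows.
\end{proof}

We can now prove the two theorems on log-concavity.

\begin{proof}[Proof of Theorem \ref{thm-quant}]
We may assume that $m\ge0$ and $K\ge m+2$. Since $32\le K\le W\le n$, Propositions \ref{prop-I}, \ref{prop-II} and \ref{prop-III} all give $L(m,n)\ge\tau(n)/50$. As $\tau(n)>1/\sqrt n$, this proves \eqref{eq-quant}.

Now let $n\to\infty$. By Theorem \ref{thm-BJMR},
\[
L(0,n)=2\log\frac{u(0,n)}{u(1,n)}\sim\frac\pi{\sqrt{6n}}.
\]
It remains to prove a matching lower bound that is uniform in $m$.

In case (I), we have $K=O(\sqrt n)$, so $L(m,n)\gg n^{-1/4}$. In case (II), we have $n\ge T_m\ge(m+2)^2/4$ and $5\rho^4\le\tau$, so $\sqrt n\,\tau\ge\frac18\log(5/\tau)$. Considering $\tau\le n^{-1/4}$ and $\tau>n^{-1/4}$ separately, we see that $\sqrt n\,L(m,n)\gg\log n$. In case (III), both $m$ and $W$, and hence $n$, are bounded in terms of $1/\lambda$. So $\lambda\to0$ uniformly, and
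\[
L(m,n)\ge(1-o(1))\tau(n)=(1-o(1))\frac\pi{\sqrt{6n}}.
\]
This proves \eqref{eq-min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $n>500$, apply \eqref{eq-quant}. The range $7\le n\le500$ was verified in \cite{BJMR}.
\end{proof}

\section{Connection to $\ospt(n)$}\label{sec-5}

In this section we prove Theorem \ref{thm-ospt}. We first restate it as a comparison of $u(1,n)$ with $p(n)/4$, and then apply Lemma \ref{lem-contour}.

Zang \cite[Corollary 4.2]{Zang} proved an identity equivalent to $u(0,n)+u(1,n)=\frac12(p(n)+N(0,n))$ for $n\ge1$. Since $u(0,n)=\ospt(n)$, it gives
\begin{equation}\label{eq-equiv}
\ospt(n)-\frac{p(n)}4-\frac{N(0,n)}2=\frac12\Big(u(0,n)-u(1,n)-\frac{N(0,n)}2\Big)=\frac{p(n)}4-u(1,n).
\end{equation}
By \eqref{eq-equiv} and Zang's verification for $8\le n\le10^4$, Theorem \ref{thm-ospt} is a consequence of the next result.

\begin{thm}
For $n>10^4$, we have $4u(1,n)<p(n)$. As $n\to\infty$,
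\[
p(n)-4u(1,n)=\frac{\pi^2p(n)}{32n}\left(1+O(n^{-1/2})\right).
\]
\end{thm}

\begin{proof}
The pair $(m,n)=(0,n)$ satisfies (III), with $\tau=\tau(n)<0.01266$ and $\lambda^2<0.455$. Let $t=t(\nu)$ and $\sigma=\sigma(\nu)$, so that $\tau\le t\le1.05\tau$. By \eqref{eq-g},
\[
4g(1)=\EB f(\nu+D),\qquad D=Z-\tfrac12-\ii\xi.
\]
From $|Z|\le r^2/2$ we get $|D|\le(r^2+3)/2$. Hence $\E|D|^4\le230$ by \eqref{eq-mom}, and $t|D|\le3.31$ on $\mathcal B$.

The moments of $y_1$ and $y_2$ give
\[
\E Z=\tfrac12,\quad \E Z^2=\tfrac98,\quad \E Z^3=\tfrac{89}{16},\quad \E\xi^2=\tfrac54,\quad \E Z\xi^2=\tfrac{11}4.
\]
Terms containing an odd power of $\xi$ have mean zero, so
\[
\E D=0,\qquad \E D^2=-\tfrac38,\qquad \E D^3=-\tfrac94.
\]
By the product formula for $f$,
\[
\frac{f(\nu+D)}{f(\nu)}=\prod_\gamma\Big(1+\frac D{\nu+\gamma}\Big)=\sum_{k\ge0}e_kD^k,\qquad
0\le e_k\le\frac{t^k}{k!},\qquad e_2=\frac{t^2-\sigma}2.
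\]
We have $\sum_{k\ge4}c^k/k!\le c^4/10$ for $0\le c\le3.31$, and $\sum_{k\le3}c^k/k!\le6+c^4/10$ for all $c\ge0$. Taking $c=t|D|$, and using the first inequality on $\mathcal B$ and the second on $\mathcal B^c$, we get
\[
\Big|\frac{4g(1)}{f(\nu)}-1+\frac38e_2+\frac94e_3\Big|\le23t^4+6\,\mathbb P(\mathcal B^c).
\]
Now apply Lemma \ref{lem-contour} with $\mu=1$, together with \eqref{eq-tail} and $|p(n)/f(\nu)-1|\le\varepsilon(n)\le10^{-6}\lambda^{13}$. This yields
\begin{equation}\label{eq-final}
\Big|\frac{p(n)-4u(1,n)}{f(\nu)}-\frac38e_2-\frac94e_3\Big|\le23t^4+0.00101\lambda^{13}.
\end{equation}
The right side is at most $23t^4+0.27\lambda^5t^2<0.05t^2$. On the other hand, $\sigma\le t/(2\nu)$ gives $\frac38e_2\ge0.18t^2$, and $e_3\ge0$. Hence $p(n)>4u(1,n)$.

Finally, $t=\pi/\sqrt{6n}+O(1/n)$, both $\sigma$ and $e_3$ are $O(n^{-3/2})$, and the right side of \eqref{eq-final} is $O(n^{-13/8})$. The asymptotic formula follows.
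\end{proof}

\section{Concluding Remarks}\label{sec-6}

We close with two questions. First, Zang's proof of Theorem \ref{thm-Zang} is combinatorial, whereas our proof of Theorem \ref{thm-main} is analytic and needs a computation for $n\le500$. Is there an injection that proves \eqref{eq-lc}?

Second, \eqref{eq-min} shows that the constant $1/50$ in \eqref{eq-quant} can be replaced by any number below $\pi/\sqrt6$ once $n$ is large, and by no number above it. Is the minimum of $L(m,n)$ attained at $m=0$ for all large $n$?

\end{document}
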